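\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\title{From Colored Vertices to Colored Edges:\\ a Transfer Theorem and the Reach of $1$-to-$2$-Player Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical characterizations of positional determinacy assume colored edges, and they fail when the colors sit on vertices. Berthon and Le Roux recently settled one vertex-colored case: prefix-independent objectives, over finitely many colors, that are positional for both players. They asked what happens on finite arenas, with finite memory, and for one player only. We answer the three questions with a single reduction. To every objective $W$ we associate an explicit objective $W^\sharp$ on pairs of colors, such that Eve needs exactly the same memory for $W$ on vertex-colored arenas as for $W^\sharp$ on edge-colored arenas. The reduction also turns the sufficiency of any given memory skeleton into plain positionality. We obtain the following.
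\begin{itemize}[nosep]
\item The Gimbert--Zielonka lift and characterization hold for all preference relations on finite vertex-colored arenas.
\item For $\omega$-regular objectives, half-positionality on vertex-colored arenas lifts from finite one-player arenas to all arenas, and is decidable in polynomial time.
\item Over finitely many colors, the $1$-to-$2$-player lift on infinite arenas holds without prefix-independence.
\end{itemize}
We also determine the role of infinite branching. For objectives with finitely many residuals, one-player arenas of out-degree two already force a parity condition. For general objectives, the lift is false on finitely branching arenas, although it is true both on finite arenas and on arbitrary ones.
\end{abstract}

\section{Introduction}

\textbf{Context: }Two players, Eve and Adam, move a token forever along the edges of a colored graph, and the resulting sequence of colors determines the outcome. A strategy is positional if its choices depend only on the current vertex. In synthesis a strategy is a controller, so one wants to know which specifications admit positional strategies, and how much memory the others need.

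Three lines of work give general answers. Gimbert and Zielonka~\cite{GZ05} characterized the preferences that are positional for both players on finite arenas, and this was extended to finite memory in~\cite{BLORV22}. Colcombet and Niwi\'nski~\cite{CN06} showed that on infinite arenas the only such prefix-independent objectives are parity objectives, and this was extended to finite memory in~\cite{BRV23}. Casares and Ohlmann~\cite{CO26} characterized the $\omega$-regular objectives that are positional for Eve alone. Each line comes with a \emph{$1$-to-$2$-player lift}: it is enough to examine games in which one player makes all the choices.

All of these results put the colors on edges, whereas in verification labels usually sit on states. Vertex-colored arenas form a smaller class, so more objectives are positional on them. Berthon and Le Roux~\cite{BL26} proved that, over finitely many colors, a prefix-independent objective is positional for both players on vertex-colored arenas iff it is so on one-player ones, iff it is a parity objective on pairs of consecutive colors. Among the problems that they leave open are the following.
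\begin{enumerate}[label=(Q\arabic*)]
\item Does the theorem of~\cite{GZ05} have a counterpart on finite vertex-colored arenas?
\item Can the two models be related for finite-memory strategies?
\item Can they be related when only Eve is required to be positional?
\end{enumerate}

\begin{example}\label{ex:run}
Our running example is $W=\Gamma^*(ab)^\omega\cup\Gamma^*(ac)^\omega$ over $\Gamma=\{a,b,c\}$. With colored edges, Eve needs memory at a vertex with two loops colored $a$ and $b$. With colored vertices, Adam needs memory at a vertex that lies on two cycles colored $ab$ and $ac$. So none of the results above shows that Eve is positional on vertex-colored arenas. We will see that she is.
\end{example}

\textbf{Contribution: }We work with arenas whose vertices carry \emph{types}, constrained by a fixed graph called a \emph{template}. Vertex-colored arenas are one instance, and products with a memory skeleton are another.
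\begin{enumerate}
\item \emph{Transfer} (Theorem~\ref{thm:transfer}). Types can be eliminated at no cost in memory. This holds for every objective, over any set of colors, for each player separately, on finite or infinite arenas. On finitely branching arenas it holds for every preference relation. This answers (Q2) and (Q3).
\item \emph{Finite arenas} (Theorem~\ref{thm:finite}). The answer to (Q1) is yes.
\item \emph{Half-positionality} (Theorem~\ref{thm:half}). For $\omega$-regular objectives we obtain a lift, a characterization by three conditions on words, and a polynomial-time test.
\item \emph{Infinite arenas} (Theorem~\ref{thm:two}). We remove prefix-independence from the lift of~\cite{BL26}. When there are finitely many residuals, out-degree two suffices in the hypothesis, whereas the proofs in~\cite{CN06,BRV23,BL26} use vertices of infinite out-degree. Proposition~\ref{prop:counter} shows that the assumption on residuals cannot be dropped. To our knowledge, these last two facts are new for colored edges as well.
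\end{enumerate}
Items 2 to 4 hold for any memory skeleton in place of positional strategies (Corollary~\ref{cor:memory}).

The idea of the transfer is to write the types into the colors. An edge-colored arena may then announce inconsistent types, and a player could need memory just to stay consistent. We prevent this by \emph{ordering} the types and letting the direction of the first inconsistency decide the game. Eve then always prefers the least type available and Adam the greatest, so every vertex acquires a canonical type.

\textbf{Outline.} Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:known} states the two theorems that we import. Section~\ref{sec:transfer} proves the transfer theorem. Sections~\ref{sec:finite}, \ref{sec:half} and~\ref{sec:infinite} treat finite arenas, half-positionality and infinite arenas. Section~\ref{sec:remarks} covers memory skeletons and the counterexample. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and conclude.

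\section{Definitions}\label{sec:def}

Let $\Gamma$ be a non-empty set of colors, possibly infinite.

\begin{definition}[Arenas]
An \textbf{(edge-colored) arena} is a tuple $A=\langle V_E,V_A,E\rangle$, where $V=V_E\uplus V_A$, $E\subseteq V\times\Gamma\times V$, and every vertex has an outgoing edge. It is \textbf{vertex-colored} if edges that leave the same vertex have the same color. It is an \textbf{Eve-arena} if $V_A=\varnothing$ and an \textbf{Adam-arena} if $V_E=\varnothing$. A \textbf{play} is an infinite path, a \textbf{history} is a finite one, and the \textbf{trace} of a path is its sequence of colors.

A \textbf{kind} is one of six classes: the finite, the finitely branching, or all arenas, each with or without the restriction to Eve-arenas.
\end{definition}

\begin{definition}[Payoffs and optimality]
A \textbf{payoff} is a map $f:\Gamma^\omega\to X$, where $X$ is a linear order with least element $\bot$ and greatest element $\top$. Eve maximizes the payoff of the trace and Adam minimizes it. The \textbf{dual} of $f$ is obtained by reversing $X$. An \textbf{objective} $W\subseteq\Gamma^\omega$ is identified with its indicator function into $\{0,1\}$.

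A strategy maps each history ending in a vertex of its owner to an outgoing edge. For a strategy $\sigma$ of Eve, let $\Out(\sigma,v)$ be the upward closure in $X$ of the payoffs of the plays from $v$ consistent with $\sigma$. Then $\sigma$ is \textbf{optimal from $v$} if $\Out(\sigma,v)\subseteq\Out(\sigma',v)$ for all strategies $\sigma'$ of Eve. Optimality for Adam is dual.
\end{definition}

For an objective, optimality means winning from $v$ whenever this is possible. Every preference relation, i.e.\ total preorder on $\Gamma^\omega$, is a payoff: take its quotient and add two endpoints.

\begin{definition}[Memory]
A strategy of Eve has \textbf{memory $k$} if it is implemented by a set $M$ of at most $k$ states, an initialization $V\to M$, an update $M\times E\to M$, and a choice function $V_E\times M\to E$. It is \textbf{positional} if $k=1$. A \textbf{skeleton} is a finite deterministic automaton $\cM=\langle M,m_0,\delta\rangle$ over $\Gamma$. A strategy is \textbf{based on $\cM$} if its choice depends only on the current vertex and on the state that $\cM$ reaches on the trace of the history.
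\end{definition}

\begin{definition}[Templates]
A \textbf{template} is a tuple $H=\langle Q,I,T\rangle$ with a set $Q$ of types, initial types $I\subseteq Q$, and transitions $T\subseteq Q\times\Gamma\times Q$. An \textbf{$H$-arena} is an arena with a map $\tau:V\to Q$ such that $(\tau(v),c,\tau(v'))\in T$ for every edge $(v,c,v')$. A vertex is \textbf{initial} if its type is.

A strategy is \textbf{optimal} if it is optimal from all initial vertices. Eve \textbf{has memory $k$} on a class of $H$-arenas if she has an optimal strategy with memory $k$ in each of them. For $k=1$ we say that $f$ is \textbf{Eve-positional} on the class. We say that $f$ is \textbf{positional on one-player} $H$-arenas if it is Eve-positional on the Eve-arenas and Adam-positional on the Adam-arenas among them.
\end{definition}

Three templates matter here.
\begin{itemize}
\item $H_e$ has one type, which is initial and has a loop of each color. The $H_e$-arenas are the edge-colored arenas.
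\item $H_v$ has $Q=I=\Gamma$ and $T=\{(a,a,b)\mid a,b\in\Gamma\}$. The $H_v$-arenas are the vertex-colored arenas, and the transitions are the pairs of colors.
\item $H\times\cM$ has types $Q\times M$, initial types $I\times\{m_0\}$, and transitions $((q,m),c,(q',\delta(m,c)))$ for $(q,c,q')\in T$.
\end{itemize}
As in~\cite{GZ05,BRV23,CO26}, one strategy must serve all initial vertices. For prefix-independent objectives this makes no difference~\cite[Lemma~5]{CN06}.

\section{Existing results on edge-colored games}\label{sec:known}

For $L\subseteq\Gamma^*$, let $[L]$ be the set of infinite words all of whose finite prefixes are prefixes of words of $L$. For $Y,Z\subseteq\Gamma^\omega$, write $Y\sqsubseteq Z$ if every $y\in Y$ satisfies $f(y)\le f(z)$ for some $z\in Z$. Below, $K,M,N$ range over regular languages that use finitely many colors. The payoff $f$ is
\begin{itemize}
\item \textbf{monotone} if for all $M,N$, either $x[M]\sqsubseteq x[N]$ for all $x\in\Gamma^*$, or $x[N]\sqsubseteq x[M]$ for all $x\in\Gamma^*$;
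\item \textbf{selective} if $x[(M\cup N)^*K]\sqsubseteq x[M^*]\cup x[N^*]\cup x[K]$ for all $K,M,N$ and $x\in\Gamma^*$.
\end{itemize}
A \textbf{positional equilibrium} is a pair of positional strategies such that, from every initial vertex, neither player can improve the payoff by a unilateral deviation.

\begin{theorem}[Gimbert and Zielonka~\cite{GZ05}]\label{thm:GZ}
A payoff is positional on finite one-player edge-colored arenas iff every finite edge-colored arena has a positional equilibrium, iff the payoff and its dual are monotone and selective.
\end{theorem}

\begin{theorem}[Casares and Ohlmann~\cite{CO26}]\label{thm:CO}
An $\omega$-regular objective over a finite alphabet is Eve-positional on all edge-colored arenas iff it is Eve-positional on the finite edge-colored Eve-arenas. Given a deterministic parity automaton for the objective, this can be decided in polynomial time.
\end{theorem}

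\section{From typed games to edge-colored games}\label{sec:transfer}

Fix a template $H$ and a payoff $f:\Gamma^\omega\to X$. Add a fresh type $\iota$, and fix a linear order $<$ on $Q\cup\{\iota\}$. The alphabet $\Gamma^\sharp$ consists of the transitions $(p,c,q)\in T$, with \emph{source} $p$, color $c$ and \emph{target} $q$, and of the \emph{start letters} $(\iota,q)$ for $q\in I$, with source $\iota$ and target $q$.

\begin{definition}[The payoff $f^\sharp$]
In a word $z=z_0z_1\dots$ over $\Gamma^\sharp$, the \textbf{expected type} is $\iota$ at position $0$ and the target of $z_{i-1}$ at position $i>0$. Position $i$ is a \textbf{drop} if the source of $z_i$ is less than the expected type, and a \textbf{rise} if it is greater. Drops and rises are \textbf{mismatches}. We set
\[
f^\sharp(z)=\begin{cases}
\top&\text{if the first mismatch is a drop,}\\
\bot&\text{if the first mismatch is a rise,}\\
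f(c_1c_2\dots)&\text{if there is no mismatch, where $c_i$ is the color of $z_i$.}
\end{cases}
\]
\end{definition}

In particular, an objective $W$ yields an objective $W^\sharp$.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\cK$ be a kind and $k\ge1$. Assume that the arenas of $\cK$ are finitely branching, or that $X$ is finite and $<$ is a well-order. Then Eve has memory $k$ for $f$ on the $H$-arenas of $\cK$ iff she has memory $k$ for $f^\sharp$ on the edge-colored arenas of $\cK$.
\end{theorem}

Reversing both $X$ and $<$ leaves the map $f^\sharp$ unchanged. So the theorem also holds for Adam, with the \emph{same} $f^\sharp$, when the arenas are finitely branching or when $X$ and $Q$ are finite.

\begin{example}
Take $H_v$, the objective of Example~\ref{ex:run}, and $a<b$. Let the start letter $(\iota,a)$ lead to a vertex of Eve with two loops $(a,a,b)$ and $(b,b,a)$. To avoid mismatches she would have to alternate. But if she repeats the first loop, its second use is a drop, so she wins $W^\sharp$ positionally.
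\end{example}

Given an $H$-arena $A$, we define the arena $A^\sharp$ as follows. Recolor each edge $(v,c,v')$ with $(\tau(v),c,\tau(v'))$. For each initial vertex $v$, add a vertex $v^\circ$ of Eve with a single edge, to $v$, colored $(\iota,\tau(v))$. Plays of $A^\sharp$ from $v^\circ$ have no mismatch. They correspond to the plays of $A$ from $v$, with the same payoffs. This will give one direction of the theorem.

For the other direction, fix an arena $B$ of $\cK$ over $\Gamma^\sharp$. Let $S(v)$ be the set of sources of the letters on the edges leaving $v$. Put
\[
\lambda(v)=\min S(v)\ \text{ if } v\in V_E,\qquad \lambda(v)=\max S(v)\ \text{ if } v\in V_A \text{ and the maximum exists.}
\]
The minimum exists by our assumption. An edge leaving $v$ is \emph{regular} if $\lambda(v)$ is defined and is the source of its letter.

A \emph{configuration} is a pair $(v,q)$ of a vertex and an expected type. An edge $(v,z,v')$ \emph{leads to} the configuration $(v',q)$, where $q$ is the target of $z$. The configuration $(v,q)$ is
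\begin{itemize}
\item \emph{high} if $v\in V_E$ and $q>\lambda(v)$, or if $v\in V_A$ and $q$ is greater than every element of $S(v)$;
\item \emph{low} if $v\in V_E$ and $q<\lambda(v)$, or if $v\in V_A$ and $q$ is less than some element of $S(v)$.
\end{itemize}
If it is neither high nor low, then $\lambda(v)$ is defined and equals $q$.

The \emph{good} configurations form the least set that contains the high ones and that contains $(v,\lambda(v))$ whenever some regular edge from $v$ (for $v\in V_E$), or every regular edge from $v$ (for $v\in V_A$), leads to a good configuration. The \emph{bad} configurations are defined in the same way from the low ones, with the players exchanged. Both sets are built by transfinite iteration, which gives their elements ordinal ranks. For $v\in V_E$ with $(v,\lambda(v))$ good, fix a regular edge $e(v)$ that leads to a good configuration of smaller rank.

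\begin{lemma}\label{lem:goodbad}
Consider a history without mismatch.
\begin{enumerate}[nosep]
\item If it ends in a good configuration, then Eve secures $\top$ by playing only regular edges, and playing $e(v)$ wherever it is defined.
\item If it ends in a bad configuration, then Adam can force $\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a high configuration, every regular edge of Eve and every edge of Adam produces a drop. In a good configuration $(v,\lambda(v))$, an irregular edge of Adam has a source below $\lambda(v)$, so it produces a drop. The edge $e(v)$ and the regular edges of Adam lead without mismatch to good configurations of smaller rank. Ranks cannot decrease forever, which proves the first item.

In a low configuration, every edge of Eve and some edge of Adam produces a rise. In a bad configuration $(v,\lambda(v))$, an irregular edge of Eve produces a rise. Her regular edges, and some regular edge of Adam, lead without mismatch to bad configurations of smaller rank. This proves the second item.
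\end{proof}

A configuration that is neither good nor bad is \emph{neutral}. It necessarily has the form $(v,\lambda(v))$. The \emph{core} $C$ consists of the vertices $v$ such that $(v,\lambda(v))$ is neutral, and of the regular edges from these vertices that lead to neutral configurations.

\begin{lemma}\label{lem:core}
Every vertex $v$ of $C$ has an outgoing edge in $C$. In the configuration $(v,\lambda(v))$, an edge outside $C$ produces a rise or leads to a bad configuration if $v\in V_E$. It produces a drop or leads to a good configuration if $v\in V_A$.
\end{lemma}

\begin{proof}
Let $v\in V_E$. Since $(v,\lambda(v))$ is not good, no regular edge leads to a good configuration. Since it is not bad, some regular edge leads to a configuration that is not bad, and this edge is in $C$. Irregular edges have a source above $\lambda(v)$, so they produce a rise. The case $v\in V_A$ is symmetric.
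\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that Eve has memory $k$ for $f^\sharp$, and let $A$ be an $H$-arena of $\cK$. Then $A^\sharp$ is in $\cK$. An optimal strategy with memory $k$ in $A^\sharp$ gives one in $A$: from $v$, start in the memory state reached after the edge from $v^\circ$ to $v$.

Conversely, suppose that Eve has memory $k$ for $f$, and let $B$ and $C$ be as above.

\emph{Step 1: a strategy in the core.} Every edge $(v,z,v')$ of $C$ carries a letter with source $\lambda(v)$ and target $\lambda(v')$. Call $v$ a \emph{start vertex} if it is in $C$ and $\lambda(v)=\iota$. No edge of $C$ enters a start vertex. After removing the start vertices and replacing each letter by its color, we obtain an $H$-arena of $\cK$, typed by $\lambda$. Let $\sigma_0$ be an optimal strategy with memory $k$ in it.

The edges of $C$ from start vertices go to initial vertices. On such an edge, set the memory to the initial state that $\sigma_0$ uses at its endpoint. At a start vertex of Eve, choose a successor $x$ in $C$ for which $\Out(\sigma_0,x)$ is least. This is possible because upward closed subsets of $X$ are nested, and by our assumption only finitely many of them occur here. The resulting strategy $\sigma_1$ has memory $k$. It is optimal for $f^\sharp$ in $C$ from every start vertex, since plays of $C$ from these vertices have no mismatch.

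\emph{Step 2: a strategy in $B$.} Let $\sigma$ choose as $\sigma_1$ does at the vertices of $C$, choose $e(v)$ where it is defined, and choose any regular edge elsewhere. The memory is updated as in $\sigma_1$ on edges of $C$, and is unchanged on other edges. Then $\sigma$ has memory $k$, and it plays only regular edges.

\emph{Step 3: optimality.} Let $v$ be a vertex of $B$ and $\sigma'$ a strategy of Eve. If $(v,\iota)$ is good, then $\Out(\sigma,v)=\{\top\}$ by Lemma~\ref{lem:goodbad}. If it is bad, then $\Out(\sigma',v)=X$. In both cases $\Out(\sigma,v)\subseteq\Out(\sigma',v)$.

Otherwise $v$ is a start vertex. A play from $v$ consistent with $\sigma$ can leave $C$ only by a move of Adam, and then its payoff is $\top$ by Lemmas~\ref{lem:core} and~\ref{lem:goodbad}. Hence $\Out_B(\sigma,v)=\Out_C(\sigma_1,v)$. If $\sigma'$ chooses an edge outside $C$ after some history from $v$ that is consistent with it and lies in $C$, then the same lemmas give $\Out_B(\sigma',v)=X$. If not, $\sigma'$ restricts to a strategy in $C$ from $v$, and
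\[
\Out_B(\sigma,v)=\Out_C(\sigma_1,v)\subseteq\Out_C(\sigma',v)\subseteq\Out_B(\sigma',v).\qedhere
\]
\end{proof}

\section{Vertex-colored games: finite arenas}\label{sec:finite}

We say that $f$ is monotone, or selective, \textbf{on anchored languages} if the condition of Section~\ref{sec:known} holds whenever the languages involved are contained in $a\Gamma^*$ for one common color $a$. Question (Q1) asks for monotonicity and selectivity ``on pairs''. Conditions (c) and (d) below are two readings of this phrase, and they agree.

\begin{theorem}\label{thm:finite}
For every template $H$ and payoff $f$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $f$ is positional on finite one-player $H$-arenas;
\item every finite $H$-arena has a positional equilibrium;
\item $f^\sharp$ and its dual are monotone and selective.
\end{enumerate}
For vertex-colored arenas, i.e.\ $H=H_v$, they are also equivalent to:
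\begin{enumerate}[label=(\alph*),nosep,start=4]
\item $f$ and its dual are monotone and selective on anchored languages.
\end{enumerate}
\end{theorem}

Condition (d) only concerns one-player arenas, where the argument of~\cite{GZ05} can be adapted directly.

\begin{lemma}\label{lem:anchored}
A payoff is Eve-positional on finite vertex-colored Eve-arenas iff it is monotone and selective on anchored languages.
\end{lemma}

\begin{proof}
Assume the two conditions, and argue by induction on the number of edges of the arena $A$. If all out-degrees are $1$, there is nothing to prove. Otherwise, split the edges leaving some vertex $t$, of color $a$, into non-empty sets $E_0$ and $E_1$. Let $A_i$ be the arena in which $t$ keeps only $E_i$. Let $K_i$ be the set of traces of finite paths that start with an edge of $E_i$ and do not leave $t$ a second time. Let $M_i$ be the set of traces of those among these paths that end in $t$. All these languages are regular and contained in $a\Gamma^*$.

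By K\"onig's lemma, the traces of plays from $t$ form the set $Y=[(M_0\cup M_1)^*(K_0\cup K_1)]$ in $A$, and the set $Y_i=[M_i^*K_i]$ in $A_i$. Selectivity gives $xY\sqsubseteq xY_0\cup xY_1$ for all $x$. By monotonicity we may assume that $xY_1\sqsubseteq xY_0$ for all $x$. Cutting a play at its first visit to $t$, if there is one, we see that every play of $A$ is matched or beaten by a play of $A_0$ from the same vertex. So an optimal positional strategy of $A_0$ is optimal in $A$.

Conversely, assume positionality. For a non-empty regular $L\subseteq a\Gamma^*$, take a trim finite automaton whose initial state has no incoming transition and exactly one outgoing transition. Let $G_L$ be the graph whose vertices are its transitions, colored by their letters, with an edge between any two consecutive transitions. Its root is the initial transition, of color $a$. Mark the transitions that enter a final state. Below, graphs of empty languages are omitted, and vertices from which no infinite path starts are deleted.

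Suppose that $x[M]\not\sqsubseteq x[N]$ and $x'[N]\not\sqsubseteq x'[M]$. Merge the roots of $G_M$ and $G_N$ into a vertex $t$, and attach paths with traces $x$ and $x'$ that end in $t$. An optimal strategy must enter $G_M$ after $x$ and $G_N$ after $x'$, so it is not positional. This proves monotonicity.

For selectivity we may assume $[(M\cup N)^*K]\neq\varnothing$. Merge the roots of $G_M$, $G_N$ and $G_K$ into $t$, add edges to $t$ from the marked vertices of $G_M$ and $G_N$, and attach a path with trace $x$ that ends in $t$. Every word of $x[(M\cup N)^*K]$ is the trace of a play. A positional strategy uses a single edge at $t$, so its trace lies in $x[M^*]\cup x[N^*]\cup x[K]$. An optimal one gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:transfer}, applied to each player, (a) holds iff $f^\sharp$ is positional on finite one-player edge-colored arenas. By Theorem~\ref{thm:GZ} this is equivalent to (c), and it gives a positional equilibrium in $A^\sharp$, hence in $A$, for every finite $H$-arena $A$. So (a) implies (b), and the converse is immediate. Finally, Lemma~\ref{lem:anchored} for $f$ and its dual gives the equivalence of (a) and (d).
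\end{proof}

\section{Vertex-colored games: half-positionality}\label{sec:half}

In this section and the next, $\Gamma$ and $H$ are finite, and $W$ is an objective. A path of $H$ is \emph{initial} if it starts in an initial type; it may be empty. An infinite initial path is \emph{winning} if its trace is in $W$. A \emph{cycle} is a non-empty closed path, not necessarily simple. Consider the following conditions, for all types $q$, finite initial paths $u,u'$ ending in $q$, cycles $v,v'$ at $q$, and infinite paths $w,w'$ from $q$.
\begin{enumerate}[label=(C\arabic*)]
\item If $uw$ and $u'w'$ are winning, then so is $uw'$ or $u'w$.
\item If $uvw$ is winning, then so is $uw$ or $uv^\omega$.
\item If $u(vv')^\omega$ is winning, then so is $uv^\omega$ or $uv'^\omega$.
\end{enumerate}
For vertex-colored arenas, $u$ and $u'$ are arbitrary finite words, and $v,v',w,w'$ are words that begin with the same color. For colored edges, conditions of this form are due to Colcombet and Idir~\cite{CI26}.

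\begin{theorem}\label{thm:half}
For an $\omega$-regular $W$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $W$ is Eve-positional on the finite $H$-arenas that are Eve-arenas of out-degree at most two;
\item $W$ is Eve-positional on all $H$-arenas;
\item $W$ satisfies (C1), (C2) and (C3).
\end{enumerate}
Given $H$ and a deterministic parity automaton for $W$, this can be decided in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:local}
If an $\omega$-regular $W$ satisfies (C1)--(C3), then it is Eve-positional on the finite $H$-arenas that are Eve-arenas.
\end{lemma}

\begin{proof}
Let $t$ be a vertex of type $q$ in such an arena. We show that all edges leaving $t$ but one can be deleted, without changing the set of initial vertices that have a winning play. Doing so at each vertex in turn proves the lemma. We read paths of the arena as paths of $H$.

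Let $U$ be the set of finite initial paths $u$ of $H$, ending in $q$, such that $u\pi$ is winning for some play $\pi$ from $t$. If $U$ is empty, keep any edge. Let $u\in U$. By $\omega$-regularity, $\pi$ can be chosen ultimately periodic. So $\pi=c_1\cdots c_n\rho$, where either $\rho$ never returns to $t$ or $\rho=(d_1\cdots d_m)^\omega$, and where each $c_i$ and $d_j$ is a path from $t$ to its first return to $t$. By repeated use of (C2), either some $uc_i^\omega$ is winning or $u\rho$ is. If $u\rho$ is winning and $\rho=(d_1\cdots d_m)^\omega$, then repeated use of (C3) shows that some $ud_j^\omega$ is winning. In every case we get a play $\pi_u$ from $t$ that uses only one of the edges leaving $t$, and such that $u\pi_u$ is winning.

By (C1), the sets $\{w\mid uw\text{ is winning}\}$ for $u\in U$ form a chain, which is finite by $\omega$-regularity. Let $u_0$ give the least one. Then $u\pi_{u_0}$ is winning for all $u\in U$. Keep only the edge that $\pi_{u_0}$ uses at $t$. Any winning play that visits $t$ can be continued by $\pi_{u_0}$ from its first visit.
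\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Clearly (b) implies (a). Assume (a), and suppose that one of the three conditions fails. With $u,u',v,v'$ fixed, the paths $w$ and $w'$ that witness the failure range independently over $\omega$-regular sets, so we can take them ultimately periodic. We build an arena with a single choice vertex $t$, of type $q$. For (C1), the paths $u,u'$ enter $t$, and two lassos $w,w'$ leave it for good. For (C2), the path $u$ enters $t$, which carries the cycle $v$ and the lasso $w$. For (C3), it carries the cycles $v$ and $v'$ instead. In each case no positional strategy is optimal. So (a) implies (c).

Given a deterministic parity automaton for $W$, we get one of polynomial size for $W^\sharp$. It stores the expected type and the state of the given automaton, and it moves to an accepting or rejecting sink at the first mismatch. Now assume (c). By Lemma~\ref{lem:local} and Theorem~\ref{thm:transfer}, $W^\sharp$ is Eve-positional on finite edge-colored Eve-arenas. By Theorem~\ref{thm:CO} it is Eve-positional on all edge-colored arenas, and Theorem~\ref{thm:transfer} gives (b). To decide (b), run the algorithm of Theorem~\ref{thm:CO} on $W^\sharp$.
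\end{proof}

\begin{corollary}\label{cor:union}
If two $\omega$-regular objectives are Eve-positional on vertex-colored arenas and one of them is prefix-independent, then their union is Eve-positional on vertex-colored arenas.
\end{corollary}

\begin{proof}
Conditions (C2) and (C3) are preserved by unions. For (C1), if $uw$ or $u'w'$ is in the prefix-independent objective, then so is $u'w$ or $uw'$, respectively. Otherwise, apply (C1) to the other objective.
\end{proof}

\begin{example}
The objective of Example~\ref{ex:run} is prefix-independent, so (C1) and (C2) hold. If $(vv')^\omega\in W$ and $v,v'$ begin with the same color, then $v$ is an alternating word of even length, so $v^\omega\in W$. Hence $W$ is Eve-positional on all vertex-colored arenas.
\end{example}

\section{Vertex-colored games: infinite arenas}\label{sec:infinite}

We now make no regularity assumption on $W$. The \emph{residual} of a finite initial path $u$ of $H$, ending in $q$, is the pair
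\[
r(u)=\bigl(q,\ \{w \text{ infinite path from } q\mid uw\text{ is winning}\}\bigr).
\]
The residuals are the types of a template $\Res$. Its initial types are the residuals of empty paths, and its transitions are the triples $(r(u),c,r(ue))$, where $e\in T$ has color $c$. Every initial path of $H$ lifts uniquely to $\Res$. If $W$ has finitely many left quotients, then $\Res$ is finite. If $W$ is prefix-independent, then $\Res$ is the reachable part of $H$.

\begin{theorem}\label{thm:two}
For finite $\Gamma$ and $H$, and any objective $W$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $W$ is positional on one-player $H$-arenas;
\item $\Res$ is finite, and $W$ is positional on one-player $H$-arenas of out-degree at most two;
\item $W$ is both Eve-positional and Adam-positional on all $H$-arenas;
\item $\Res$ is finite, $W$ and its complement satisfy (C1)--(C3), and the transitions of $\Res$ can be given priorities so that an infinite initial path is winning iff the greatest priority that occurs infinitely often along its lift is even.
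\end{enumerate}
\end{theorem}

For prefix-independent $W$, condition (d) says that $W$ is a parity objective when $H=H_e$, and a parity objective on pairs when $H=H_v$. So the characterizations of~\cite{CN06} and~\cite{BL26} remain true, over finitely many colors, on arenas of out-degree two.

The main implication is from (b) to (d), so we assume (b) in the next four lemmas. An infinite path of $\Res$ from a type $(q,R)$ is \emph{winning} if its projection to $H$ is in $R$, and \emph{losing} otherwise. This is its \emph{status}, and it is unaffected by adding or removing a prefix. The status of a cycle $x$ is that of $x^\omega$. It is invariant under rotation. We use the hypothesis in the following form.

\begin{quote}
$(\star)$ Take a vertex in a one-player $\Res$-arena of out-degree at most two. If the plays of all positional strategies from this vertex have the same status, then all plays from it have that status.
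\end{quote}
To see this, attach a path that leads from an initial type to the vertex, view the result as an $H$-arena, and give all vertices to the player who wants the other status.

\begin{lemma}\label{lem:insert}Inserting winning cycles into a winning infinite path, at most one at each position, gives a winning path. In particular, inserting a winning cycle into a winning cycle gives a winning cycle. The same holds with ``losing'' in place of ``winning''.
\end{lemma}

\begin{proof}
Apply $(\star)$ to a ray that spells the path, with the cycles attached to it. A positional strategy either follows the ray or eventually repeats one cycle.
\end{proof}

The next lemma replaces the infinitely branching arenas of earlier proofs.

\begin{lemma}\label{lem:idem}
Let $x$ be a cycle, and let $y$ be empty or a cycle at the same type. Then $xy$ and $xxy$ have the same status.
\end{lemma}

\begin{proof}
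By symmetry assume that $x$ is winning. If $xy$ is winning, so is $xxy$ by Lemma~\ref{lem:insert}. Suppose then that $xy$ is losing and $xxy$ is winning. By Lemma~\ref{lem:insert}, $y$ is a losing cycle. Inserting copies of $xy$ and $y$ into $xy$, and copies of $xxy$ and $x$ into $xxy$, we find that for $i,j\ge1$,
\[
x^iy^j\text{ is losing if }i\le j,\qquad x^iy^j\text{ is winning if }i\ge 2j.
\]
Let $a_n=8^n$ and $b_n=2\cdot 8^n$, and put
\[
g_n=x^{a_n}y^{2b_n}x^{a_{n+1}},\qquad h_n=y^{b_n}x^{2a_{n+1}}y^{b_{n+1}}.
\]
Up to rotation, $g_n$ is $x^{9\cdot8^n}y^{4\cdot8^n}$, which is winning, and $h_n$ is $x^{16\cdot8^n}y^{18\cdot8^n}$, which is losing.

Consider a ray that spells $x^\omega$. For each $n$, add a path that leaves the ray after $x^{a_n}$, spells $y^{2b_n}x^{a_{n+1}}$, and returns to the origin of the ray. All out-degrees are at most two. From the origin, a positional strategy yields $x^\omega$ or some $g_n^\omega$, and all of these are winning. By $(\star)$, the path $g_0g_1g_2\cdots$ is winning. The same construction, on a ray that spells $y^\omega$, shows that $h_0h_1h_2\cdots$ is losing. But
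\[
g_0g_1g_2\cdots=x^{a_0}y^{b_0}\,h_0h_1h_2\cdots,
\]
so the two paths have the same status, a contradiction.
\end{proof}

\begin{lemma}\label{lem:content}
The status of a cycle depends only on its set of transitions. An infinite path has the status of any cycle whose transitions are exactly those that the path uses infinitely often.
\end{lemma}

\begin{proof}
Let $\approx$ be the least congruence on finite paths with $xx\approx x$ for all cycles $x$. By Lemma~\ref{lem:idem} and rotation, equivalent cycles have the same status. Let $u$ and $v$ be cycles with the same transitions. After a rotation they start at the same type. We follow the classical argument for idempotent semigroups~\cite{GR52}.

We claim that for each prefix $v'$ of $v$ there is a path $s$ with $u\approx uv's$. This is clear for the empty prefix. Suppose that it holds for $v'$, and let $e$ be the next transition of $v$. Since $e$ occurs in $u$, we can write $uv'=\alpha e\beta$, and $e\beta$ is a cycle. So $uv'\approx\alpha e\beta e\beta=uv'e\beta$, and therefore $u\approx uv'e(\beta s)$. This proves the claim.

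Taking $v'=v$, we get $u\approx uvs\approx uvuvs\approx uvu$. Hence $u$ has the status of $uvu$, which is that of $uuv$, which is that of $uv$. Symmetrically, $v$ has the status of $vu$, which is that of $uv$. This proves the first statement.

Let $F$ be the set of transitions that an infinite path uses infinitely often, and let $\gamma$ be a cycle with transition set $F$. In a suffix that uses only $F$, select successive occurrences of the transitions of $\gamma^\omega$, so far apart that each gap uses all of $F$. Each gap is a cycle with transition set $F$, so it has the status of $\gamma$. A suffix of the path is thus obtained by inserting such cycles into $\gamma^\omega$, and Lemma~\ref{lem:insert} applies.
\end{proof}

The last step is the usual construction of priorities, as in~\cite{Zielonka98,BL26}.

\begin{lemma}\label{lem:prio}
For every set $D$ of transitions of $\Res$, there are priorities on $D$ such that a cycle within $D$ is winning iff its greatest priority is even.
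\end{lemma}

\begin{proof}
We use induction on $|D|$. If $D$ contains no cycle, any priorities work. Otherwise let $F\subseteq D$ be maximal among the transition sets of cycles. By symmetry, assume that the cycles with transition set $F$ are winning.

Suppose that every transition of $F$ lies on a losing cycle within $F$, and start from one such cycle. As long as the current cycle misses part of $F$, strong connectivity provides a missing transition whose source it visits, and we insert a losing cycle through that transition. We end with a losing cycle whose transition set is $F$, a contradiction.

So some $e\in F$ lies on no losing cycle within $F$. By maximality, every cycle within $D$ that uses $e$ lies within $F$, and so is winning. Apply the induction hypothesis to $D\setminus\{e\}$, and give $e$ an even priority above all the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
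Clearly (c) implies (a). Assume (a), and fix a type $q$. The arena used for (C1) in Theorem~\ref{thm:half}, with rays in place of lassos, shows that the sets $R$ with $(q,R)$ a residual form a chain. If this chain is infinite, it contains a strictly monotone sequence $R_0,R_1,\dots$, given by paths $u_0,u_1,\dots$. Choose $w_n$ in the symmetric difference of $R_n$ and $R_{n+1}$. Let all the paths $u_n$ enter one vertex, and let all the rays $w_n$ leave it. Give the arena to Eve if the sequence decreases, and to Adam if it increases. The owner wins from the start of each $u_n$ by choosing $w_n$. But the positional choice of $w_n$ loses from the start of $u_{n+1}$. So each chain is finite, and (b) holds.

Assume (b). Lemmas~\ref{lem:content} and~\ref{lem:prio} give the priorities required in (d). Whenever such priorities exist, the traces of winning initial paths form an $\omega$-regular objective, which agrees with $W$ on all plays from initial vertices. We may therefore apply Theorem~\ref{thm:half} to it and to its complement. This gives (C1)--(C3) for both players under (b), so that (d) holds. In the same way it shows that (d) implies (c).
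\end{proof}

\section{Additional remarks}\label{sec:remarks}

\textbf{Memory skeletons: }Say that a skeleton $\cM$ \emph{suffices} for a player on a class if, in each arena of the class, that player has an optimal strategy based on $\cM$.

\begin{lemma}\label{lem:skeleton}
A skeleton $\cM$ suffices for Eve on the $H$-arenas of a kind iff $f$ is Eve-positional on the $(H\times\cM)$-arenas of that kind. The same holds under a bound on the out-degree.
\end{lemma}

\begin{proof}
The product of an $H$-arena with $\cM$ is an $(H\times\cM)$-arena, and its positional strategies are the strategies based on $\cM$. Conversely, an $(H\times\cM)$-arena is an $H$-arena. Along a play from one of its initial vertices, the state of $\cM$ is part of the type of the current vertex. So a strategy based on $\cM$ is positional on these plays.
\end{proof}

Together with Theorem~\ref{thm:transfer}, this shows that the sufficiency of a skeleton is the positionality of another payoff. Applying Theorems~\ref{thm:finite}, \ref{thm:half} and~\ref{thm:two} to $H_v\times\cM$ and to $H_e\times\cM$ gives the following.

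\begin{corollary}\label{cor:memory}
The following hold for vertex-colored arenas, and also for edge-colored arenas. In items 2 and 3, $\Gamma$ is finite.
\begin{enumerate}
\item For any payoff, if $\cM$ suffices for both players on finite one-player arenas, then it does so on all finite arenas.
\item For an $\omega$-regular objective, $\cM$ suffices for Eve on all arenas iff it does so on finite Eve-arenas. This is decidable in polynomial time from $\cM$ and a deterministic parity automaton.
\item If $\cM$ suffices for both players on one-player arenas for an objective $W$, then $W$ is $\omega$-regular and $\cM$ suffices for both players on all arenas. If $W$ has finitely many left quotients, one-player arenas of out-degree at most two are enough.
\end{enumerate}
\end{corollary}

For colored edges, item 1 is the lift of~\cite{BLORV22}, which is thus a consequence of~\cite{GZ05}. The $\omega$-regularity in item 3 is due to~\cite{BRV23} for colored edges and unrestricted branching.

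\medskip\noindent\textbf{Finite branching: }Discounted-sum objectives are positional on finitely branching arenas without being $\omega$-regular in general (see~\cite{BRV23}). So the finiteness of $\Res$ is needed in Theorem~\ref{thm:two}(b). By breaking ties in such an objective, we show that without it even the lift fails.

\begin{proposition}\label{prop:counter}
There is a Borel objective over $\{0,1,2\}$ that is positional on all finitely branching one-player edge-colored arenas, and a vertex-colored arena of out-degree two in which Eve wins it, but not with finite memory.
\end{proposition}

\begin{proof}
Let $\val(w)=\sum_{i\ge0}w_i2^{-i-1}$. Let $s=B_1B_2\cdots$, where $B_j=0^j10$, and let $n_j$ be the position in $s$ of the letter $1$ of $B_j$. The number $\theta=\val(s)$ is irrational, because $s$ is not ultimately periodic. Split the positive integers into consecutive intervals $J_1,J'_1,J_2,J'_2,\dots$ with $|J_r|=|J'_r|=r$. Let $Z$ be the set of words $w$ such that the sequences $(w_{n_j})_{j\in J_r}$ and $(w_{n_j})_{j\in J'_r}$ are equal for all but finitely many $r$. Changing finitely many letters of a word does not affect membership in $Z$. Put
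\[
W=\{w\mid \val(w)>\theta\}\cup\{w\in Z\mid\val(w)=\theta\}.
\]

\emph{One player.} In a finitely branching Eve-arena, the plays from a vertex $v$ attain a maximal value $m(v)$, by compactness. Call an edge $(v,c,v')$ \emph{tight} if $m(v)=(c+m(v'))/2$. Every vertex has a tight edge, and a play from $v$ has value $m(v)$ iff all its edges are tight. So any choice of tight edges wins when $m(v)>\theta$, and nothing wins when $m(v)<\theta$.

Let $Y$ be the set of vertices $v$ with $m(v)=\theta$ that have a winning play. Fix such a play $\pi_v$ for each $v\in Y$; its edges are tight. If a vertex $x$ occurs at step $n$ of some $\pi_v$, then $2^n\theta-m(x)$ is an integer. As $\theta$ is irrational, $x$ determines $n$. So the plays $\pi_v$ repeat no vertex, and two of them can meet only at the same step.

Well-order $Y$. At a vertex that lies on some $\pi_v$, follow $\pi_v$ for the least such $v$. Elsewhere, take any tight edge. Along the resulting play from a vertex of $Y$, the index being followed never increases, so it is eventually some fixed $v'$. The trace then differs from that of $\pi_{v'}$ in finitely many letters, so it is in $Z$, and its value is $\theta$. This positional strategy is therefore optimal. The argument for Adam is the same, with minima and the complement of $Z$.

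\emph{Two players.} Take a ray of vertices colored by the letters of $s$. In each block $B_j$, add a parallel branch colored $02$ next to the final factor $10$. The two branches split at the last vertex of $0^j$ and merge at the first vertex of $B_{j+1}$. Adam owns the splitting vertex if $j$ is in some $J_r$, and Eve owns it otherwise. Every play from the origin has value $\theta$, so Eve wins by repeating in $J'_r$ the choices that Adam made in $J_r$.

Suppose that she uses memory $k$. Whenever $2^r>k$, two of Adam's choice sequences for $J_r$ leave her in the same memory state at the start of $J'_r$. She answers both in the same way, so Adam can pick one that she does not copy. He does so for all large $r$, and the trace is not in $Z$.
\end{proof}

\section{Related works and future directions}\label{sec:related}

The dependence of positionality on the way arenas are colored was studied by Zielonka~\cite{Zielonka98} for Muller conditions, and later by Kopczy\'nski~\cite{Kop08}. The closest work to ours is~\cite{BL26}, which passes from parity on pairs to an edge-colored parity game by recoloring edges. That recoloring is our map $A\mapsto A^\sharp$, up to the start vertices. What we add is a value for inconsistent words that makes the translation reversible for arbitrary objectives. Theorem~\ref{thm:two} does not recover the restriction to hub-cycle arenas in~\cite{BL26}. Those arenas have one choice vertex, of possibly infinite degree, while ours have infinitely many choice vertices of degree two.

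Templates generalize the arenas covered by a skeleton that appear in~\cite{BLORV22}. The use of two factorizations of one word in Lemma~\ref{lem:idem} comes from~\cite{CN06}; the new point is to cut inside long runs, so that the ray of each arena has the right status. Corollary~\ref{cor:union} is the vertex-colored form of a theorem of~\cite{CO26}. The skeletons that suffice for regular safety and reachability objectives were characterized in~\cite{BFRV23}, and the memory of $\omega$-regular objectives was shown to be computable in~\cite{CO25}, in a model that allows uncolored edges.

We leave two problems open. First, we give no explicit description of the objectives over infinitely many colors that are positional for both players on vertex-colored arenas. These include the parity conditions of Gr\"adel and Walukiewicz~\cite{GW06}. Theorem~\ref{thm:transfer} applies to them one player at a time, but Eve needs the types to be well-ordered and Adam needs the reverse, so no single $W^\sharp$ is provided for both. Second, our proof removes the mismatches by attractors. This does not work in stochastic games, where a mismatch may occur with a probability strictly between $0$ and $1$.

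\section{Conclusion}\label{sec:conclusion}

\textbf{Further remarks: }The transfer theorem, the derivation of priorities in Theorem~\ref{thm:two}, and Proposition~\ref{prop:counter} are proved here from first principles. The passages from one player to two rely on Theorems~\ref{thm:GZ} and~\ref{thm:CO}, which we use unchanged.

\textbf{Discussion: }Vertex colors and memory skeletons both attach a type to each vertex, and ordering the types absorbs them into the objective. A theorem about positional strategies on edge-colored arenas that applies to $W^\sharp$ therefore yields one for vertex colors and one for skeletons. For the $1$-to-$2$-player lift over finitely many colors, the picture is the same in both models. It holds on finite arenas and on arbitrary arenas. On finitely branching arenas it holds for objectives with finitely many residuals, and it fails in general.

\end{document}
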